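\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Arveson's finiteness question]{An elementary proof that a subdiagonal algebra in a finite factor need not be finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ji recently answered Arveson's finiteness question in the negative. He found a subalgebra of a type $\mathrm{II}_1$ factor, with scalar diagonal, that is maximal subdiagonal for a continuum of conditional expectations, only one of which preserves a nonzero finite trace. We give a short, self-contained proof of his theorem. One algebraic identity shows both that each expectation is multiplicative on the algebra and that it is multiplicative on no larger algebra, so no general maximality theorem is needed. We also observe that Arveson's question already has a negative answer in the $2\times2$ matrices over $L^\infty(\mathbb T)$.
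\end{abstract}

\maketitle

\section{Introduction}

Subdiagonal algebras are the noncommutative analogues of $H^\infty$ defined by Arveson in \cite{Arveson}. Consider a $\sigma$-finite von Neumann algebra $\mathcal M$, a unital $\sigma$-weakly closed subalgebra $\mathfrak A$, and a faithful normal conditional expectation $\Phi$ of $\mathcal M$ onto the diagonal $\mathfrak D=\mathfrak A\cap\mathfrak A^*$. One calls $\mathfrak A$ \emph{subdiagonal} with respect to $\Phi$ when

(i) $\Phi(XY)=\Phi(X)\Phi(Y)$ for all $X,Y\in\mathfrak A$;

(ii) the $\sigma$-weak closure of $\mathfrak A+\mathfrak A^*$ is $\mathcal M$.

Such an algebra is \emph{maximal} if it is the only subdiagonal algebra with respect to $\Phi$ that contains $\mathfrak A$. It is \emph{finite} if $\rho\circ\Phi=\rho$ for some faithful normal finite trace $\rho$ on $\mathcal M$. Finiteness of $\mathfrak A$ forces finiteness of $\mathcal M$, and the converse is the question raised in \cite[Remark 4.1.1]{Arveson}.

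The converse does hold for certain analytic algebras of flows, by work of Kawamura and Tomiyama \cite[Proposition 2.7]{KT}, and for subdiagonal algebras of type~$1$, by work of Ji \cite[Theorem 3.1]{Ji1}. Ji \cite[Theorem 2.1]{Ji2} has now shown that it fails in general. His example is a subalgebra $\mathfrak A$ of the irrational rotation factor, with expectations $\Phi_r$ given by Poisson kernels. He verifies (i) by expanding the kernel in a Fourier series and evaluating $\Phi_r$ on products of monomials. For maximality he relies on the fact that every subdiagonal algebra of a finite von Neumann algebra is maximal. This extension of Exel's theorem \cite{Exel} is pointed out by Xu \cite[p.~138]{Xu}.

This note keeps Ji's algebra and expectations and shortens the proof. For a suitable unitary $V\in\mathfrak A$, the factorization $V-rI=V(I-rV^*)$ gives
\[
X\in\mathfrak A\quad\Longleftrightarrow\quad
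\Phi_r\bigl(X\,\mathfrak A\,(V-rI)\bigr)=\{0\}.
\]
Read from left to right, this yields multiplicativity. Read from right to left, it yields maximality. The theorems of Exel and Xu are not used, and neither are the Fourier expansion of the Poisson kernel or the theory of the rotation $C^*$-algebra.

The ingredients are classical. Testing membership by annihilation is the idea of Arveson's description of the maximal algebra \cite[Theorem 2.2.1]{Arveson}. Dividing by $V-rI$ imitates division by $z-r$ in $H^\infty$. Division of this kind underlies Wermer's embedding theorem \cite{Wermer}, which Blecher and Labuschagne study for subdiagonal algebras in \cite[Section 6]{BL}. The proof below does not depend on these results.

\section{A counterexample}

We begin with the setting of \cite{Ji2} and the standard facts about it that we need. Let $\lambda=e^{2\pi i\theta}$ with $\theta$ irrational. Let $\mathcal M$ be the von Neumann algebra on $L^2(\mathbb T^2)$ generated by the unitaries
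\[
(Uf)(z,w)=zf(z,w),\qquad (Vf)(z,w)=wf(\lambda^{-1}z,w),
\]
which satisfy $UV=\lambda VU$. Up to scalars of modulus one, the monomials $U^nV^m$ multiply like the elements of $\mathbb Z^2$, and they span a $\sigma$-weakly dense subspace of $\mathcal M$. The normal state $\tau(X)=\langle X1,1\rangle$ vanishes on every monomial except $I$. It is a trace, because two monomials whose product has nonzero $\tau$-value are inverse to each other up to a scalar, and hence commute.

Write $\widehat X(n,m)=\tau\bigl((U^nV^m)^*X\bigr)$. As for functions on the torus (cf.\ \cite{CXY}), every $X\in\mathcal M$ satisfies
\begin{equation}\label{span}
X\in\overline{\operatorname{span}}^{\,\sigma\text{-weak}}
\{U^nV^m:\widehat X(n,m)\neq0\}.
\end{equation}
Indeed, the translations of $\mathbb T^2$ implement a continuous action $\alpha$ on $\mathcal M$ with $\alpha_{s,t}(U^nV^m)=s^nt^mU^nV^m$. For $\omega\in\mathcal M_*$, the continuous function $(s,t)\mapsto\omega(\alpha_{s,t}(X))$ has Fourier coefficients $\widehat X(n,m)\,\omega(U^nV^m)$. This is clear when $X$ is a monomial, and both sides are normal in $X$. If $\omega$ annihilates the span in \eqref{span}, the function is therefore zero, and so $\omega(X)=0$. The Hahn--Banach theorem gives \eqref{span}.

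If $\tau(X^*X)=0$, then $\widehat X=0$, so $\tau$ is faithful by \eqref{span}. Conjugating $X$ by $U$ or by $V$ multiplies $\widehat X(n,m)$ by $\lambda^m$ or by $\lambda^{-n}$, so central elements are scalars, again by \eqref{span}. Being infinite dimensional, $\mathcal M$ is thus a factor of type $\mathrm{II}_1$.

Let $P$ consist of the pairs $(n,m)\in\mathbb Z^2$ with $n>0$, or with $n=0$ and $m\geq0$. Let $\mathfrak A$ be the $\sigma$-weakly closed span of the monomials with exponents in $P$. It is a unital algebra because $P$ is a semigroup containing $(0,0)$. By \eqref{span}, it consists exactly of those $X$ for which $\widehat X$ vanishes off $P$. The sets $P$ and $-P$ cover $\mathbb Z^2$ and meet only at the origin, so condition (ii) holds and $\mathfrak D=\mathbb CI$. Moreover, $\tau(XU^nV^mV)$ is a nonzero multiple of $\widehat X(-n,-m-1)$, and $(n,m)\mapsto(-n,-m-1)$ maps $P$ onto its complement. Hence, for $X\in\mathcal M$,
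\begin{equation}\label{test0}
X\in\mathfrak A\quad\Longleftrightarrow\quad\tau(X\mathfrak AV)=\{0\}.
\end{equation}

Now let $0\leq r<1$, and put
\[
K=(I-rV)^{-1}=\sum_{j\geq0}r^jV^j,\qquad
\varphi_r(X)=(1-r^2)\,\tau(XKK^*).
\]
Since $\tau(XKK^*)=\tau(K^*XK)$, with $K$ invertible and $\tau(K^*K)=\sum_{j\geq0} r^{2j}$, the functional $\varphi_r$ is a faithful normal state. Thus $\Phi_r(X)=\varphi_r(X)I$ is a faithful normal conditional expectation onto $\mathfrak D$. These are the expectations of \cite{Ji2}.

The main step is to transfer \eqref{test0} from $\tau$ to $\varphi_r$. From $V-rI=V(I-rV^*)$ we get $(V-rI)KK^*=KV$, and therefore
\[
\varphi_r\bigl(XA(V-rI)\bigr)=(1-r^2)\,\tau(XAKV),\qquad X,A\in\mathcal M.
\]
Both $K$ and $K^{-1}$ lie in $\mathfrak A$, so $\mathfrak AK=\mathfrak A$. Thus \eqref{test0} becomes
\begin{equation}\label{test}
X\in\mathfrak A\quad\Longleftrightarrow\quad
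\varphi_r\bigl(X\,\mathfrak A\,(V-rI)\bigr)=\{0\}.
\end{equation}
Taking $X=I$, we see that $\varphi_r$ vanishes on $\mathfrak A(V-rI)$. In particular $\varphi_r(V)=r$, so the $\Phi_r$ are pairwise distinct.

To prove (i), fix $X\in\mathfrak A$. The equation
\[
\varphi_r(XY)=\varphi_r(X)\varphi_r(Y)
\]
holds for $Y=I$. It also holds for $Y\in\mathfrak A(V-rI)$, where both sides vanish by \eqref{test}. Every monomial with exponent in $P$ lies in $\mathbb CI+\mathfrak A(V-rI)$. Indeed, for $m\geq0$ the polynomial $V^m-r^mI$ is divisible by $V-rI$, while for $n>0$ and any $m$,
\[
U^nV^m(V-rI)^{-1}=\sum_{j\geq0}r^jU^nV^{m-j-1}\in\mathfrak A.
\]
By normality in $Y$, the equation holds for all $Y\in\mathfrak A$.

To prove maximality, let $\mathfrak B\supseteq\mathfrak A$ be any subalgebra of $\mathcal M$ on which $\Phi_r$ is multiplicative. For $X\in\mathfrak B$ and $A\in\mathfrak A$,
\[
\varphi_r\bigl(XA(V-rI)\bigr)=\varphi_r(XA)\,\varphi_r(V-rI)=0.
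\]
Hence $X\in\mathfrak A$ by \eqref{test}, and $\mathfrak B=\mathfrak A$.

Finally, let $\rho$ be a finite trace on $\mathcal M$ with $\rho\circ\Phi_r=\rho$. Since $UVU^*=\lambda V$ and $\lambda\neq1$, we have
\[
0=\rho(V)=\rho(\Phi_r(V))=r\rho(I).
\]
So $\rho=0$ when $r>0$. On the other hand, $\varphi_0=\tau$, so $\Phi_0$ preserves $\tau$. This completes the proof of Ji's theorem.

\begin{theorem}\label{main}
The subalgebra $\mathfrak A$ of the type $\mathrm{II}_1$ factor $\mathcal M$ has diagonal $\mathbb CI$, and it is maximal subdiagonal with respect to each of the distinct expectations $\Phi_r$, $0\leq r<1$. The expectation $\Phi_0$ preserves $\tau$. For $0<r<1$, no nonzero finite trace is preserved by $\Phi_r$, and so $\mathfrak A$ is not finite with respect to $\Phi_r$.
\end{theorem}

Theorem \ref{main} settles Arveson's question with a factor and a scalar diagonal. If these two features are not required, a much smaller example suffices.

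\begin{remark}
Let $\mu$ be normalized Haar measure on $\mathbb T$, fix $0<r<1$, and let $p_r(z)=(1-r^2)|1-rz|^{-2}$. In the finite von Neumann algebra $M_2(L^\infty(\mathbb T))$, consider
\[
\mathfrak T=\begin{pmatrix}H^\infty&L^\infty\\0&H^\infty\end{pmatrix},
\qquad
\Psi(F)=\operatorname{diag}\Bigl(\int F_{11}\,d\mu,\ \int F_{22}\,p_r\,d\mu\Bigr).
\]
The space $\mathfrak T+\mathfrak T^*$ is $\sigma$-weakly dense, and $\mathfrak T\cap\mathfrak T^*$ is the algebra of constant diagonal matrices. The map $\Psi$ is a faithful normal conditional expectation onto this algebra. For $F\in\mathfrak T$, the Poisson formula gives $\Psi(F)=\operatorname{diag}(F_{11}(0),F_{22}(r))$, which is multiplicative in $F$. So $\mathfrak T$ is subdiagonal with respect to $\Psi$.

A finite trace $\rho$ takes the same value on the unitarily equivalent matrices $\operatorname{diag}(z,0)$ and $\operatorname{diag}(0,z)$. If $\rho\circ\Psi=\rho$, these two values are $0$ and $r\rho(I)/2$, whence $\rho=0$. Thus $\mathfrak T$ is not finite with respect to $\Psi$.
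\end{remark}

\end{document}
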